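\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\der}{\mathrm{d}}

\begin{document}

\title{Rotating perfect fluid sources of axisymmetric asymptotically NUT metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every stationary axisymmetric vacuum field with non-zero mass and NUT parameter which is analytic at infinity is matched, at large radius, with a rotating perfect fluid. No condition is placed on the multipole moments, and all Kerr--NUT metrics of non-zero mass and NUT parameter are included. The fluid has positive density and obeys the dominant and strong energy conditions. Its pressure is positive when the mass is positive and the spin is small. The fluid may fill the interior, or it may enclose a Taub--NUT cavity, in which case there is no curvature singularity. If the innermost layers are charged, the space-time can be made geodesically complete.
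\end{abstract}

\section{Introduction}

Few stationary vacuum fields are known to be the exact exterior of a rotating perfect fluid. One of them is the NUT metric \cite{NUT}, which Bradley, Fodor, Gergely, Marklund and Perj\'es \cite{BFGMP} matched with rigidly rotating, locally rotationally symmetric (LRS) fluids; see also \cite{GPF,MN}. Their construction needs the four Killing vectors shared by the two regions, and it leaves a singular centre. Here we remove both restrictions. With $\mu$ the energy density and $p$ the pressure, our result is the following.

\medskip\noindent\textbf{Theorem.} {\itshape
Let $g$ be an axisymmetric asymptotically NUT vacuum metric, as defined in section \ref{ext}, with NUT parameter $\ell\neq0$, mass $m\neq0$ and angular momentum $J$. For every sufficiently large $R$, the part of $g$ outside radius $R$ can be matched, with continuous first and second fundamental forms, to a smooth stationary axisymmetric perfect fluid with $\mu>0$ and $\mu\geq3|p|$. Any one of the following may be required in addition.
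\begin{itemize}
\item[(a)] The fluid fills the interior, down to a centre where the area radius tends to zero.
\item[(b)] The fluid forms a compact shell around a Taub--NUT cavity, and all polynomial invariants of the Riemann tensor are bounded on the whole space-time.
\item[(c)] The fluid forms a compact shell whose innermost layers are charged, with no Maxwell field outside these layers. The space-time is geodesically complete and has an everywhere time-like Killing vector.
\end{itemize}
If $m>0$, there is a $J_0>0$, depending only on $m$ and $\ell$, such that for $|J|<J_0$ the pressure can be taken positive throughout the interior of the fluid.}
\medskip

Case (a) is a source in the sense of \cite{BFGMP}. For the NUT metric itself with $m>0$, we also obtain (b) with rigid rotation and any prescribed smooth equation of state $\mu(p)\geq\mu_0>0$.

Mars and Senovilla \cite{MS} showed that finding an exterior for a given rotating interior is an overdetermined problem. In the opposite direction, Roos \cite{Roos} solved the matching problem in a neighbourhood of the junction surface. For the Kerr--NUT metric \cite{DN}, thin disk sources have been given \cite{GG}, and the Wahlquist metric \cite{Wahl} superposes it with a fluid in the same region. Static fluid shells around a central negative mass are known \cite{LOC,Laguna}, but their cavity contains a naked singularity. The cavity in (c) is part of Brill's solution \cite{Brill}, which Cl\'ement, Gal'tsov and Guenouche \cite{CGG} recognized as a complete wormhole with two charged ends.

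We integrate inwards from the junction surface and treat the density as a control. The NUT parameter produces a Coriolis force which can balance a pressure gradient at every latitude. This allows a differentially rotating mantle to absorb all the non-spherical structure of the exterior, leaving an exactly LRS core. Two devices are borrowed from control theory. One is the parametrization of solutions by a free function \cite{FLMR}. The other is a quadratic iteration on shrinking intervals \cite{LTT,ACU,Marbach}.

Section \ref{prop} gives the field equations and describes the LRS fluids and the exteriors. The mantle is constructed in section \ref{junc}, and section \ref{glob} completes the proof by supplying the cores.

We use the signature $(-+++)$ and units with $8\pi G=1$, and orient $\varphi$ so that $\ell>0$. Following Misner \cite{Misner}, $t$ has period $8\pi\ell$, so that the hypersurfaces of constant radius are smooth 3-spheres.

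\section{Properties of the rotating fluid and the asymptotically NUT space-times}\label{prop}

\subsection{The field equations}

With $x=\cos\theta$ and $S=1-x^2$, we write
\begin{equation}\label{metric}
\begin{gathered}
g=-e^{2U}(\der t+A\,\der\varphi)^2+e^{-2U}\gamma ,\qquad
\gamma=H^2\der\sigma^2+e^{2\zeta}\frac{\der x^2}{S}+e^{2\psi}S\,\der\varphi^2,\\
A=2\ell x+SB,\qquad \zeta=f+S\chi,\qquad \psi=f-S\chi .
\end{gathered}
\end{equation}
The metric is regular on both half-axes when $U,B,f,\chi$ and $H>0$ are smooth functions of $\sigma$ and $x\in[-1,1]$. The fluid moves in the $\varphi$ direction with velocity $v=\sqrt S\,V$ relative to $\partial_t$, and we put
\[
P=e^{-2U}p,\qquad w=e^{-2U}\frac{\mu+p}{1-v^2}.
\]
Let $\mathbf e$ be the unit azimuthal covector of $\gamma$ and $b=\frac12e^{2U}\operatorname{curl}_\gamma(A\,\der\varphi)$. The standard stationary reduction \cite[ch.~18]{Exact} of Einstein's equations reads
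\begin{equation}\label{red}
\begin{gathered}
\nabla^2_\gamma U=\tfrac12w(1+v^2)+P-2|b|^2,\qquad
\operatorname{curl}_\gamma(e^{2U}b)=e^{2U}wv\,\mathbf e,\\
\operatorname{Ric}(\gamma)=2\,\der U\otimes\der U+2\,b\otimes b+wv^2\mathbf e\otimes\mathbf e-(2P+wv^2)\gamma .
\end{gathered}
\end{equation}
A dot will denote the normal derivative $H^{-1}\partial_\sigma$. The orthonormal components of $b$ are $b_1=\frac12e^{2U-2f}A_x$ and $b_2=-\frac12e^{2U-\psi}\sqrt S\,\dot B$. Equations (\ref{red}) consist of four evolution equations,
\begin{align}
(e^{2f}\dot U)^{\cdot}+H^{-1}(He^{-2S\chi}SU_x)_x
 &=e^{2f}\big[\tfrac12w(1+v^2)+P-2|b|^2\big],\label{E1}\\
(e^{4U+2S\chi}\dot B)^{\cdot}+H^{-1}(He^{4U-2f}A_x)_x
 &=-2e^{2U+\zeta}wV,\label{E2}\\
(e^{2f}\dot\psi)^{\cdot}+H^{-1}\big(He^{-2S\chi}(S\psi_x-x)\big)_x
 &=2e^{2f}P,\label{E3}\\
2(e^{2f}\dot\chi)^{\cdot}+H^{-1}e^{2\psi}(e^{-2f}H_x)_x
 &=e^{2f}\big[wV^2-2e^{-2\zeta}U_x^2-\tfrac12e^{4U-2\psi}\dot B^2\big],\label{E4}
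\end{align}
and two constraints,
\begin{gather}
\dot\zeta\dot\psi+e^{-2f}\big(e^{-2S\chi}(S\psi_x-x)\big)_x
 =P+\dot U^2+b_1^2-Se^{-2\zeta}U_x^2-b_2^2,\label{C1}\\
(\dot\psi)_x-2\dot\chi(S\psi_x-x)+2\dot UU_x-\tfrac12e^{4U-2\psi}A_x\dot B=0.\label{C2}
\end{gather}
The Bianchi identity of $\gamma$ yields the Euler equations
\begin{align}
P_\sigma+2PU_\sigma+w\big[(1+v^2)U_\sigma+e^{2U-\psi}VA_\sigma-v^2\psi_\sigma\big]&=0,\label{M1}\\
P_x+2PU_x+w\big[(1+v^2)U_x+e^{2U-\psi}VA_x-V^2(S\psi_x-x)\big]&=0.\label{M2}
\end{align}
None of these equations has a pole at $x=\pm1$.

Since $A_x$ will be close to $2\ell\neq0$, equation (\ref{M2}) determines a small $V$ algebraically. Then (\ref{E1})--(\ref{E4}) and (\ref{M1}) form an evolution system in $\sigma$ for the data
\begin{equation}\label{data}
(U,B,f,\chi,\dot U,\dot B,\dot f,\dot\chi,P),
\end{equation}
in which $w$ and $H$ are free.

This system preserves the constraints when the solution is analytic in $x$. Indeed, let $\mathcal E$ be the trace-reversed difference of the two sides of the Ricci equation in (\ref{red}), and let $n$ be the unit normal. By (\ref{E1}), (\ref{E2}), (\ref{M1}) and (\ref{M2}), $\operatorname{div}\mathcal E=0$. By (\ref{E3}) and (\ref{E4}), the tangential part of $\mathcal E$ is $-\mathcal E(n,n)$ times the metric of the spheres. Thus $\mathcal E(n,n)$ and $\mathcal E(n,\partial_x)$ obey a linear homogeneous Cauchy--Kovalevskaya system, and they vanish if they do so initially. The same argument applies to the linearized equations.

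\subsection{The LRS fluids}

The fluids of \cite{BFGMP} have $B=\chi=V=0$ and $H=1$, with $U$, $\rho=e^f$, $P$ and $w$ depending on $\sigma$ only. We define
\[
\alpha=U',\qquad h=\rho'/\rho,\qquad M=\rho^2\alpha,\qquad \Sigma=\rho^2e^{-2U},\qquad \beta=\ell/\Sigma ,
\]
so that $\sqrt\Sigma$ is the area radius. The field equations become
\begin{gather}
M'=\rho^2(\tfrac12w+P-2\beta^2),\qquad (\rho\rho')'=1+2\rho^2P,\qquad P'=-(w+2P)\alpha,\label{LRS}\\
E\equiv\rho^2(\rho'^2-1)=M^2+\ell^2e^{4U}+\rho^4P.\label{Edef}
\end{gather}
They imply
\begin{equation}\label{ids}
E'=4\rho^3\rho'P,\qquad (E/\rho^4)'=-4h(\alpha^2+\beta^2),\qquad
(\sqrt\Sigma)''=(\beta^2-\tfrac12w)\sqrt\Sigma .
\end{equation}
Where $w=P=0$, the quantity $E$ is constant and
\begin{equation}\label{vac}
\rho^2=(\sigma-\sigma_a)^2-E,\qquad \Sigma=L^2+\ell^2(\sigma-\sigma_b)^2/L^2,
\end{equation}
with constants $\sigma_a$, $\sigma_b$ and $L>0$ related by (\ref{Edef}). In the coordinates $\ell(\sigma-\sigma_b)/L$ and $Lt/\ell$, this is the Taub--NUT metric with NUT parameter $L$. In particular, the NUT metric with parameters $m,\ell$ has $\rho^2=\sigma^2-m^2-\ell^2$ and $\Sigma=(\sigma+m)^2+\ell^2$.

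\subsection{The exteriors}\label{ext}

We call a stationary axisymmetric vacuum metric \emph{asymptotically NUT} if, in Weyl coordinates and for large $r$, it has $A=2\ell x+SB$ and
\[
\gamma=e^{2S\Gamma}(\der r^2+r^2\der\theta^2)+r^2S\,\der\varphi^2,
\]
where $U,B,\Gamma$ are holomorphic in $(1/r,x)$ near $\{0\}\times\mathbb C$ and vanish at $1/r=0$. This expresses the convergence of the multipole expansion. The class contains the Kerr--NUT metrics. It also contains the Ehlers transforms of the asymptotically flat Weyl metrics, so it is infinite-dimensional.

The leading orders of the first two equations (\ref{red}) give
\[
U=-\frac mr-\frac{\ell^2+Dx}{r^2}+O(r^{-3}),\qquad B=\frac{2J}{r}+O(r^{-2}),
\]
with constants $m,D,J$. For $m\neq0$, a shift of the origin along the axis makes $D=0$, and $J$ will refer to this origin. For the Kerr--NUT metric with rotation parameter $a$ one finds $J=a(m^2+\ell^2)/m$.

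We compare the field with the NUT metric of the same $m$ and $\ell$, which has $D=J=0$. The function $S\Gamma$ is a line integral of expressions quadratic in $\der U$ and $b$. Its $r^{-2}$ term is therefore that of the NUT metric, and its $r^{-3}$ term differs from that of the NUT metric by an amount linear in $J$.

Now pass to the spheroidal coordinates of the NUT metric, in which the Weyl coordinates $r\cos\theta$ and $r\sin\theta$ equal $\sigma x$ and $(\sigma^2-m^2-\ell^2)^{1/2}\sqrt S$. From here on $x$ is the new angular variable. The metric takes the form (\ref{metric}), and its differences from the NUT metric are
\begin{equation}\label{fall}
\delta U=O(\sigma^{-3}),\quad B=\frac{2J}{\sigma}+O(\sigma^{-2}),\quad
\delta f,\ \chi,\ H-1=J\,O(\sigma^{-3})+O(\sigma^{-4}).
\end{equation}
These estimates hold on bounded sets of complex $x$ and may be differentiated. The constant in the term proportional to $J$ depends only on $m$ and $\ell$.

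\section{The junction between the asymptotically NUT and LRS space-times}\label{junc}

At $\sigma=R$ we take the first eight entries of (\ref{data}) from the exterior and set $P=0$. Both fundamental forms are then continuous, and (\ref{C1}) and (\ref{C2}) hold because they coincide with the vacuum constraints. It remains to choose $w$ and $H$ so that the data become exactly LRS at some smaller $\sigma$.

\subsection{Scaling}

We take $R$ as the unit of length. The junction is then at $\sigma=1$, and $\ell$ is replaced in the field equations by $\epsilon=\ell/R$. The strength $\kappa$ of the fluid is chosen in one of two ways:
\[
\text{case I:}\quad \kappa=\sqrt\epsilon,\quad \iota=1;\qquad\qquad
\text{case II }(m>0):\quad \kappa=m/R,\quad \iota=0 .
\]
Case I will serve for all $J$, and case II will give positive pressure. In both, $\epsilon$ is a polynomial in $\kappa$ with $\epsilon=O(\kappa)$.

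A \emph{background} is an LRS solution with $w=6\kappa$ and $\rho'>0$. We eliminate $\rho'$ by (\ref{Edef}) and use the variables $X=(U/\kappa,M/\kappa,\rho,P/\kappa^2)$. The equations for $X$ are analytic in $\kappa$ at $\kappa=0$. As $R\to\infty$, the background with NUT data at $\sigma=1$ tends on $[\frac12,1]$ to a limit with
\begin{equation}\label{limit}
\rho=\sigma,\qquad \frac M\kappa=\sigma^3-\iota,\qquad
\frac P{\kappa^2}=6\int_\sigma^1\frac{s^3-\iota}{s^2}\,\der s .
\end{equation}
All constants in the estimates below are uniform for small $\kappa$ and for backgrounds in a fixed small neighbourhood $\mathcal N$ of this limit. They depend on the exterior only through $\ell/m$ in case II.

Let $Z$ be the difference between the data (\ref{data}) and those of a background, divided by the following weights:
\begin{equation}\label{weights}
\epsilon^2\ \text{ for }U,\dot U;\qquad \kappa\epsilon\ \text{ for }B,\dot B;\qquad
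\kappa\epsilon^2\ \text{ for }f,\dot f,\chi,\dot\chi,P .
\end{equation}
We also write
\[
V=\epsilon\tilde V,\qquad w=6\kappa+\epsilon^2y_1,\qquad H=1+\kappa\epsilon^2y_2,
\]
and call $y=(y_1,y_2)$ the control.

On the background, $U,\alpha,w=O(\kappa)$, $P=O(\kappa^2)$ and $A=O(\epsilon)$. Hence, once the background equations are subtracted, every term of (\ref{E1}) is divisible by $\epsilon^2$, every term of (\ref{E2}) by $\kappa\epsilon$, and every term of (\ref{E3})--(\ref{M2}) by $\kappa\epsilon^2$. We cancel these factors, which leaves equations analytic at $\kappa=0$.

At the background, the derivative of the rescaled equation (\ref{M2}) with respect to $\tilde V$ is $12e^{2U}/\rho$. The implicit function theorem therefore eliminates $\tilde V$, uniformly in $\kappa$ and for complex $x$ in a bounded set. We obtain a system
\begin{equation}\label{sys}
\partial_\sigma Z=\mathcal F(\sigma,x,Z,Z_x,Z^0_{xx},y,y_x,y_{xx}).
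\end{equation}
Here $Z^0$ denotes the components belonging to $U,B,f,\chi$, and the equations for $Z^0$ contain no $x$ derivatives. The function $\mathcal F$ is holomorphic and uniformly bounded on a fixed neighbourhood of $Z=y=0$, where it vanishes.

For $\frac14\leq s\leq1$, let $\|\cdot\|_s$ be the supremum norm on holomorphic functions in the ellipse $\{x=\cos\theta:|\operatorname{Im}\theta|<s\}$. Cauchy's estimate gives $\|Z_x\|_{s-\Delta}\leq C\Delta^{-1}\|Z\|_s$. By (\ref{fall}) and (\ref{weights}), the data at the junction satisfy
\begin{equation}\label{small}
\|Z\|_1\leq C(m,\ell)\frac{|J|}{\kappa R}+O(R^{-1}).
\end{equation}
The higher multipoles affect only the last term. As $R\to\infty$, the right-hand side tends to zero in case I and to $C(m,\ell)|J|/m$ in case II.

\subsection{Short radial evolution}

We use the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Nishida}, which states the following. In a scale of Banach spaces indexed by $s<s_1$, let $\mathcal G(\sigma,W)$ be continuous, and suppose that for $s'<s$ and $\|W\|_s,\|\hat W\|_s<r_0$,
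\[
\|\mathcal G(\sigma,W)-\mathcal G(\sigma,\hat W)\|_{s'}\leq\frac{C\|W-\hat W\|_s}{s-s'},\qquad
\|\mathcal G(\sigma,0)\|_s\leq\frac C{s_1-s}.
\]
Then $W'=\mathcal G$, $W(\sigma_1)=0$ has a unique solution with $\|W\|_s<r_0$ for $|\sigma-\sigma_1|<\tau_1(s_1-s)$. The constant $\tau_1>0$ depends only on $C$, $r_0$ and the length of the scale.

Let $\frac12\leq s-\Delta<s\leq1$, and suppose that $Z(\sigma_1)$ and a smooth control $y$ have norms $\|\cdot\|_s$ at most $z$. Adjoining $Z_x$ and $Z^0_{xx}$ as unknowns turns (\ref{sys}) into a quasilinear first-order system. The enlarged data, and $y$ with three $x$ derivatives, are $O(\Delta^{-3}z)$ in $\|\cdot\|_{s-\Delta/2}$.

Multiply the data and the control by a complex parameter, ranging over a disc whose radius is a small fixed multiple of $\Delta^3/z$. The theorem applies to the difference between the unknown and its initial value, in spaces of bounded holomorphic functions of $x$ and the parameter. The solution is uniformly bounded, and it vanishes at the centre of the disc. Its derivative there is the solution $Z^{\rm lin}$ of the linearized system with the same data and control.

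Cauchy's estimate in the parameter now gives constants $\tau\in(0,1]$ and $C$ with the following property. If $z\leq\Delta^3/C$, the solution of (\ref{sys}) exists on $[\sigma_1-\tau\Delta,\sigma_1]$, and
\begin{equation}\label{CK}
\|Z^{\rm lin}\|_{s-\Delta}\leq C\Delta^{-3}z,\qquad
\|Z-Z^{\rm lin}\|_{s-\Delta}\leq C\Delta^{-6}z^2 .
\end{equation}
The solution is real for real data and control. Differentiating the equations shows that it is smooth in $\sigma$.

\subsection{The linearized problem}\label{lin}

Let $Y$ be the Legendre polynomial of degree $n$, and let $\lambda=n(n+1)$. We expand the perturbations of $U,f,P,w,H$ in the $Y$, those of $B,V$ in the $Y_x$, and that of $\chi$ in the $Y_{xx}$. These are the scalar, vector and tensor harmonics. Different degrees decouple, because the background in (\ref{red}) is spherically symmetric. Let $n\geq1$.

For any function $G(\sigma)$, the vector field $-\rho^2G'Y\partial_\sigma+GSY_x\partial_x$ preserves the form (\ref{metric}). It generates a linearized solution with
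\begin{equation}\label{gauge}
\delta\chi=\tfrac12GY_{xx},\qquad \delta H=-(\rho^2G')'Y,\qquad \delta w=0 .
\end{equation}
Suppose a linearized solution has $\delta H=0$. For $n\geq2$ we remove its $\delta\chi$ by subtracting (\ref{gauge}), and $\delta H$ stays zero by (\ref{E4}). For $n=1$ there is no $\delta\chi$, and we take $G=0$.

It remains to treat $\delta\chi=\delta H=0$. We put
\[
\delta U=uY,\qquad \delta f=kY,\qquad \delta B=-2\epsilon\eta Y_x,\qquad \delta P=\Pi Y,\qquad c=4\rho^2\beta^2 .
\]
Equations (\ref{C2}) and (\ref{C1}), and then (\ref{E3}) with $\Pi$ eliminated, give
\begin{gather}
k'+2\alpha u+\tfrac12c\eta'=0,\label{L1}\\
\Pi=2hk'-(\lambda-2)k/\rho^2-2\alpha u'-2\beta^2(\lambda\eta-2k+2u),\label{L2}\\
k''+(\lambda-2)k/\rho^2+4\alpha u'+4\beta^2(\lambda\eta-2k+2u)=0.\label{L3}
\end{gather}
Conversely, every solution of (\ref{L1}) and (\ref{L3}) gives a solution of all the linearized equations. Indeed, (\ref{L2}), (\ref{E1}) and (\ref{E2}) define $\delta P$, $\delta w$ and $\delta V$, equation (\ref{E4}) is trivial, and the Euler equations follow from the Bianchi identity.

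Where $\alpha\neq0$, set $q=k+c\eta$. Equation (\ref{L1}) becomes $2\alpha u=-q'+c'\eta+\frac12c\eta'$, and (\ref{L3}) becomes
\begin{equation}\label{master}
q''-d_1q'+(d_0-\lambda/\rho^2)q=c_1\eta'+c_0\eta,
\end{equation}
where
\[
d_1=\frac{2\alpha'-4\beta^2}{\alpha},\quad d_0=\frac2{\rho^2}+8\beta^2,\quad
c_1=c'-\tfrac12d_1c,\quad c_0=c''-d_1c'+d_0c .
\]
These four coefficients do not depend on $n$. Where $c_1\neq0$, let $\xi$ be a non-zero solution of $(c_1\xi)'=c_0\xi$, and define
\begin{equation}\label{Fdef}
F=c_1\xi\eta-\xi q'+(\xi'+d_1\xi)q,\qquad
\Lambda=\frac{\rho^2}{\xi}\big[\xi''+(d_1\xi)'+d_0\xi\big].
\end{equation}
Multiplying (\ref{master}) by $\xi$ shows that it is equivalent to
\begin{equation}\label{flat}
F'=(\Lambda-\lambda)\,\xi q/\rho^2 .
\end{equation}
Thus, \emph{where $\alpha$, $c_1$ and $\Lambda-\lambda$ do not vanish, the solutions correspond one-to-one to arbitrary functions $F(\sigma)$.} One finds $q$ from (\ref{flat}), $\eta$ from (\ref{Fdef}), $k=q-c\eta$, and $u$ from (\ref{L1}), all without integration.

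We check these conditions in the limit (\ref{limit}). There
\[
\frac c{\epsilon^2}=\frac4{\sigma^2},\quad d_1=\frac{2M'}M-\frac4\sigma,\quad d_0=\frac2{\sigma^2},\quad
\frac{c_1}c=-\frac{M'}M,\quad \frac{c_0}c=\frac{4M'}{\sigma M}.
\]
Hence $\xi=\sigma^{-1}-\iota\sigma^{-4}$ and $d_1\xi=2\sigma^{-2}+4\iota\sigma^{-5}$, up to a common constant factor. The bracket in (\ref{Fdef}) equals $-42\iota\sigma^{-6}$, so that
\[
\Lambda=\frac{42}{1-\sigma^3}\quad\text{in case I},\qquad \Lambda=0\quad\text{in case II}.
\]
Fix $\sigma_0\in(1-\tau/4,1)$ at which $\Lambda$ differs from every $n(n+1)$ with $n\geq1$, and normalize $\xi(\sigma_0)=1$. Take a short interval $I$ with upper end $\sigma_0$, and shrink $\mathcal N$. For small $\kappa$, the quantities $|\alpha|/\kappa$, $|c_1|/\epsilon^2$ and $|\Lambda-\lambda|$ then have a positive lower bound on $I$, common to all $n\geq1$.

Give $q,F,G$ the weight $\kappa\epsilon^2$ and $\eta$ the weight $\kappa$, in agreement with (\ref{weights}). The rescaled $F$ and $G$ are linear combinations of the amplitudes of $Z$. Conversely, the amplitudes of $Z$ and $y$ are linear combinations of $F,\dots,F^{(5)}$ and $G,G',G''$. In both directions the coefficients, and each of their $\sigma$ derivatives, are bounded by a power of $n$, uniformly in $\kappa$.

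Now let $[\sigma_1-\tau\Delta,\sigma_1]\subset I$. Take data at $\sigma_1$ which have $\|Z\|_s\leq z$, obey the linearized constraints, and have no component of degree zero. Evolve them linearly with $y=0$.

The $n$th Legendre coefficient of a function is at most $C(n+1)e^{-ns}$ times its norm $\|\cdot\|_s$, and $\|Y\|_s\leq e^{ns}$. Expansions in $Y_x$ and $Y_{xx}$ obey the same bounds up to powers of $n$, as one sees by taking primitives. By (\ref{CK}), the rescaled functions $F_n$ and $G_n$ of this solution are bounded by $\Delta^{-3}ze^{-n(s-\Delta)}$ times a polynomial in $n$. So is each of their derivatives, because the equations for the amplitudes have coefficients polynomial in $\lambda$.

Multiply every $F_n$ and $G_n$ by $\vartheta((\sigma_1-\sigma)/\tau\Delta)$, where $\vartheta$ is smooth, equal to one near $0$ and zero near $1$. Reconstruct the corresponding solutions and sum over $n$. In $\|\cdot\|_{s-2\Delta}$ the terms are bounded by $ze^{-n\Delta}$ times powers of $n$ and $1/\Delta$. The sum agrees with the uncontrolled solution near $\sigma_1$ and vanishes near $\sigma_1-\tau\Delta$.

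We conclude that \emph{there is a smooth real control, vanishing near both ends of the interval, which brings the linearized solution to zero at $\sigma_1-\tau\Delta$ and satisfies}
\begin{equation}\label{cost}
\|\partial_\sigma^iy\|_{s-2\Delta}\leq C_i\Delta^{-N_i}z,\qquad i=0,1,2,\dots
\end{equation}

\subsection{The exact mantle}

We first evolve from $\sigma=1$ to $\sigma_0$ with $y=0$. By (\ref{CK}), the result has $\|Z\|_{3/4}\leq z_0$, where $z_0$ is a fixed multiple of the right-hand side of (\ref{small}). Next we set
\[
\Delta_j=2^{-j}\Delta_0,\qquad \sigma_{j+1}=\sigma_j-\tau\Delta_j,\qquad s_0=\tfrac34,\qquad s_{j+1}=s_j-4\Delta_j .
\]
Here $\Delta_0\leq1/32$ is fixed so small that $\sigma_\infty=\lim\sigma_j$ lies in $I$. Suppose that an exact solution has been constructed down to $\sigma_j$, where $\|Z\|_{s_j}\leq z_j$ relative to some background in $\mathcal N$. We continue it in three steps.

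(i) We change the background, so that its $U,\alpha,\log\rho,h$ at $\sigma_j$ equal the averages over $x$ of $U,\dot U,f,\dot f$. Its pressure is fixed by (\ref{Edef}) as $P=h^2-\rho^{-2}-\alpha^2-\beta^2$, and so changes by $O(\kappa\epsilon^2z_j)$. Thus $Z$ remains $O(z_j)$, while $X$ changes by $O(\kappa z_j)$.

(ii) Since $Z$ obeys the exact constraints, it obeys the linearized ones up to $O(\Delta_j^{-4}z_j^2)$ in $\|\cdot\|_{s_j-\Delta_j}$. We remove the error in (\ref{C2}) by subtracting from $\dot f$ a primitive with zero average. We then remove the error in (\ref{C1}) by changing $P$. The resulting auxiliary data $Z^\flat$ differ from $Z$ by $O(\Delta_j^{-4}z_j^2)$. They have no component of degree zero; for $P$ this follows by averaging the linearized equation (\ref{C1}).

(iii) We take the control of section \ref{lin} for $Z^\flat$, and use it in the exact system (\ref{sys}) with the actual data $Z$.

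At $\sigma_{j+1}$, the linearized solution equals the uncontrolled linear evolution of $Z-Z^\flat$. Hence (\ref{CK}) and (\ref{cost}) give constants $C$ and $N$, independent of $j$, for which the step is possible whenever $C\Delta_j^{-N}z_j\leq1$, and
\[
\|Z(\sigma_{j+1})\|_{s_{j+1}}\leq z_{j+1}\equiv C\Delta_j^{-N}z_j^2 .
\]
On the whole interval, $Z$ and $y$ are bounded by $C\Delta_j^{-N}z_j$.

The numbers $\hat z_j=2^NC\Delta_j^{-N}z_j$ satisfy $\hat z_{j+1}=\hat z_j^2$. If $z_0$ is below a threshold independent of $\kappa$, all the steps can therefore be carried out, and $z_j$ decreases faster than any power of $\Delta_j$. By (\ref{small}), this is so for all large $R$ in case I. In case II it is so for all large $R$ provided that $|J|<J_0(m,\ell)$.

The backgrounds stay in $\mathcal N$ and converge. The data therefore tend in $\|\cdot\|_{1/2}$ to LRS data as $\sigma\to\sigma_\infty$, and we continue inwards with the limiting background. By (\ref{cost}), every $\sigma$ derivative of $y$ tends to zero at $\sigma_\infty$, so $w$ and $H$ are smooth across this surface. The continuous solution satisfies (\ref{sys}) on both sides, and repeated differentiation shows that it is smooth as well.

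It remains to check the signs. In the mantle $\sigma_\infty\leq\sigma\leq1$ we have $w=6\kappa+O(\kappa^2)$, $P=O(\kappa^2)$ and $U,v=O(\kappa)$. Hence $|v|<1$ and $\mu>3|p|$ for large $R$. Moreover $\dot U/\kappa$ and $P/\kappa^2$ tend uniformly to their values in the limit (\ref{limit}).

In case II, equation (\ref{M1}) gives $p_\sigma=-6\kappa^2(\sigma+o(1))$. Thus $p>0$ below the junction, and $E>0$ at $\sigma_\infty$ by (\ref{Edef}). In case I, the limit of $P/\kappa^2$ is negative for $\sigma<1$. The limit of $E/\kappa^2$ vanishes at $\sigma=1$, so by (\ref{ids}) it is positive for $\sigma<1$.

In both cases the exterior has been joined to an LRS fluid which satisfies
\begin{equation}\label{core}
\rho'>0,\qquad E>0,\qquad \mu>3|p|>0
\end{equation}
at $\sigma_\infty$.

\section{Global solutions}\label{glob}

We restore the original unit of length and continue (\ref{core}) inwards within the LRS class, where $w$ is still free. The condition $\mu\geq3|p|$ reads $w\geq\max(4P,-2P)$. We can pass smoothly from one rule for $w$ to another by a convex combination over a very short interval. This preserves the condition and changes the data arbitrarily little. Such transitions are understood below.

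We shall repeatedly use a \emph{dense layer}, in which $w=K$ is a large constant. Let it start at $\sigma_*$, and put $T=K(\sigma_*-\sigma)$. As $K\to\infty$, equations (\ref{LRS}) tend to a system in which $U,\rho,\rho'$ are constant and
\begin{equation}\label{dense}
\frac{\der M}{\der T}=-\frac{\rho^2}2,\qquad \frac{\der}{\der T}\big(M^2+\rho^4P\big)=0 .
\end{equation}
Continuous dependence on parameters gives two facts for large $K$. If $P>0$ initially, then $P$ reaches a simple first zero, with an arbitrarily small change of $E$. If $M>0$ and $M^2+\rho^4P>0$ initially, then $P$ is positive where $M$ passes through zero.

In case I we have $P<0$, and we begin by restoring positive pressure. Take $w=-2P$, that is, $\mu=-3p$. Then $P$ is constant, and by (\ref{ids}) so is
\[
E_0=E-\rho^4P=M^2+\ell^2e^{4U}.
\]
Going inwards, $E$ increases and stays below $E_0$. Therefore $\rho'>1$, the quantities $\rho\rho'$ and $M$ are bounded, and the solution continues until $\rho\to0$. The variable $T_1=-\int\der\sigma/\rho^2$ then tends to infinity, while
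\[
\der M/\der T_1=2(E_0-M^2),\qquad |M|<\sqrt{E_0}.
\]
Thus $M\to\sqrt{E_0}$. At some $\rho>0$ we have $M>0$ and $M^2+\rho^4P>0$, and a dense layer makes $P$ positive.

In both cases we may now start from data with $P>0$ and $\rho'>1$.

\subsection{A filled core}

Take $\mu=3p$, so that $P$ is a positive multiple of $e^{-6U}$. By (\ref{Edef}) and (\ref{ids}), $E$ is positive and decreases inwards. Hence $M$ is bounded and $\rho'>1$, and the solution continues until $\rho\to0$. The inequality $\rho^4P\leq E$ gives $e^{-2U}\leq C\rho^{-4/3}$, so $\Sigma\leq C\rho^{2/3}\to0$. This proves (a).

\subsection{A Taub--NUT cavity}

End the fluid with a dense layer, at the first zero of $P$, and continue the data with $w=P=0$. Both fundamental forms are continuous, and by (\ref{vac}) the cavity is a Taub--NUT region with $L>0$. It extends analytically through its horizons \cite{Misner}, with $\Sigma\geq L^2$ and bounded curvature invariants. The fluid region is compact, and the curvature of the exterior decays at infinity. This proves (b).

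\subsection{A geodesically complete core}

Add a Maxwell field with potential $\Phi(\sigma)(\der t+2\ell x\,\der\varphi)$, and put
\[
Q=\Sigma\Phi',\qquad \mathcal Q=\tfrac12Q^2+2\ell^2\Phi^2 .
\]
The electric and magnetic fields are radial, with energy density $\mathcal Q/\Sigma^2$. For any $\Phi$ the current is parallel to the fluid velocity, with charge density proportional to $Q'+4\ell\beta\Phi$. We may therefore prescribe $Q$ inside the fluid.

The right-hand sides of the equations for $M'$ and $P'$ in (\ref{LRS}) gain the terms $\mathcal Q/\Sigma$ and $e^{2U}\mathcal Q'/\rho^4$, respectively. That of (\ref{Edef}) gains $-e^{2U}\mathcal Q$. The equation for $\rho$ and the first and third identities in (\ref{ids}) are unchanged.

Start at $\sigma_*$ with $\Phi=0$. With $T=K(\sigma_*-\sigma)$, take $w=4P$ and $Q=-\sqrt K\,\omega(T)$. Here $\omega$ is smooth and non-decreasing, zero for $T\leq0$ and one for $T\geq1$. Then $\mathcal Q$ is non-decreasing inwards, so $P$ stays positive.

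The system for $U$, $\rho$, $\rho\rho'$, $M$, $P/K$ and $\sqrt K\,\Phi$ has a regular limit as $K\to\infty$. In the limit $U$ and $\rho$ are constant, $M$ and $\sqrt K\,\Phi$ follow by quadrature, and
\[
\frac PK=\frac{e^{2U}\omega^2}{2\rho^4},\qquad
\frac{\der(\rho\rho')}{\der T}=-\frac{e^{2U}\omega^2}{\rho^2}.
\]
For large $K$ we thus reach a point with $0<\rho'<1$, so that $E<0$, while $P>0$.

Now fix $K$ and the function $Q$, and add a dense layer with a much larger constant. The Maxwell terms do not affect the limit (\ref{dense}), so $P$ reaches zero with $E<0$. From there we continue with $w=P=0$ and $Q'+4\ell\beta\Phi=0$, keeping $\Phi$ and $Q$ continuous. Formulae (\ref{vac}) hold again, now with $E<0$. Both $\rho^2$ and $\Sigma$ stay positive as $\sigma\to-\infty$, and the linear equation for $\Phi$ has a global solution. The cavity is part of the wormhole of \cite{Brill,CGG}.

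On the resulting space-time $\mathbb R\times S^3$, the function $U$ is bounded and $\gamma$ is complete. Hence the Riemannian metric $\hat g=g+2e^{2U}(\der t+A\,\der\varphi)^2$ is complete. Along a geodesic of $g$ with tangent $\mathbf k$, the quantity
\[
\hat g(\mathbf k,\mathbf k)=g(\mathbf k,\mathbf k)+2e^{-2U}g(\mathbf k,\partial_t)^2
\]
is bounded, so the geodesic is complete. This proves (c). In case II the pressure has stayed positive inside the fluid in all three constructions, and the proof of the theorem is finished.

\subsection{Rigid rotation with a prescribed equation of state}

For the NUT exterior no mantle is needed. Let $m>0$, and let $\mu(p)\geq\mu_0>0$ be smooth for $p\geq0$. Match the corresponding LRS fluid at $\sigma=R$, as in \cite{BFGMP}. There $M>0$ and $E=E_s\equiv m^2+\ell^2$, so the pressure at first increases inwards.

As long as $p\geq0$, equations (\ref{Edef}) and (\ref{ids}) give
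\[
0<E\leq E_s,\qquad |M|\leq\sqrt{E_s},\qquad \ell^2e^{4U}\leq E_s,\qquad \rho^4P\leq E_s .
\]
Suppose that $p$ has no further zero. For large $R$ these bounds continue the solution over $[R-\ell,R]$, with $\rho\geq R/2$, and on this interval
\[
M'\geq\frac{\mu_0\ell\rho^2}{2\sqrt{E_s}}-\frac{2E_s}{\rho^2}.
\]
For large $R$ this contradicts the bound on $M$. The pressure therefore returns to zero, and a Taub--NUT cavity can be attached there. Thus, for each such equation of state, \emph{the fluids of \cite{BFGMP} with $m>0$ and a sufficiently large junction radius give global solutions with positive pressure and no curvature singularity.}

\section{Discussion}

We have found that, in the presence of mass and a NUT parameter, the existence of a perfect fluid source places no restriction on the multipole moments of an axisymmetric far field. The construction needs $\ell\neq0$ to solve (\ref{M2}), and it says nothing about asymptotically flat exteriors.

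A regular centre is not possible. The flux of $\der(A\,\der\varphi)$ through the spheres is $8\pi\ell$, so by Stokes' theorem they cannot bound a ball in the space of Killing orbits. Nor can the charge in (c) be omitted while the core is LRS. For a neutral fluid with any $\mu$ and $p$, the second identity (\ref{ids}) shows that $E>0$ and $\rho'>1$ persist inwards. The stationary region then has a finite inward range of $\sigma$, which is an affine parameter on the radial null geodesics. In particular, the cavity in (b) has the usual geodesic incompleteness of the Taub--NUT space-time. Whether a neutral core of lower symmetry can be complete remains open.

In general the mantle rotates differentially, and we have not imposed a barotropic equation of state on it. When $m<0$ or $|J|$ is large, part of our fluid is under tension, although the dominant and strong energy conditions hold. We have not determined the largest possible $J_0$. Finally, all these space-times contain closed time-like curves, as their exteriors already do.

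\end{document}
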